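\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Dir}{\mathcal D}
\newcommand{\hypTriangle}{\triangle_{\mathrm{hyp}}}

\title{The shape of the infinite trivalent tree\\ via Dirichlet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii, Lin, Rohde and Sygal proved that the conformally balanced truncations of
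the infinite trivalent tree approximate the developed deltoid, and that their
Shabat polynomials approximate a modular function. We give a short proof of
this theorem. The idea is to subtract two candidate limits and to see from
Green's formula that the difference vanishes. No moduli estimates or
removability theorems are needed.
\end{abstract}

\section{Introduction}

A {\em Shabat polynomial} is a non-constant polynomial $p$ with no critical
values other than $\pm1$. The set $p^{-1}([-1,1])$ is then a tree with vertex
set $p^{-1}(\{\pm1\})$. Such trees are known as {\em true} or {\em conformally
balanced}. Each finite plane tree has a true form, and any two true forms differ
by a complex affine map, see for instance \cite{bishop}.

Let $\T_n$, $n\ge1$, be the true form of the ball of radius $n$ about the root
of the infinite trivalent tree. Let $p_n$ be its Shabat polynomial, with the
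sign for which $p_n=1$ at the root. Write $\D_e=\sph\setminus\overline\D$. We
position $\T_n$ so that there is a conformal map
$$
\varphi_n:\D_e\to\sph\setminus\T_n,\qquad \varphi_n(w)=w+O(1/w).
$$
This leaves a rotation free, which we use to make $\varphi_n(1)$ the root.

Our purpose is to give a simpler proof of the main theorem of Ivrii, Lin, Rohde
and Sygal \cite{ilrs}:

\begin{theorem}
\label{main-thm}
The developed deltoid $\Omega$ is a Jordan domain, and
$\T_n\to\T_\infty\cup\partial\Omega$ in the Hausdorff topology, where
$\T_\infty\subset\Omega$ is an infinite trivalent tree. Moreover,
$p_n\to F\circ R^{-1}$ uniformly on compact subsets of $\Omega$, where
$R:\D\to\Omega$ is a Riemann map and $F$ is a modular function for a subgroup
of index $2$ in $\PSL(2,\mathbb Z)$.
\end{theorem}

\subsection{The developed deltoid}
\label{sec:deltoid}

The function
$$
f(w)=\frac w2+\frac1{4w^2}
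$$
is injective on $\{|w|\ge1\}$. The complement of its image is a Jordan domain
$\triangle$, the {\em deltoid}, with cusps at $\frac34\omega^j$, where
$\omega=\exp(2\pi i/3)$. (The scale is chosen to match the normalization of the
trees.) The {\em Schwarz reflection} $\sigma:\CC\setminus\triangle\to\CC$ is
given by $\sigma(f(w))=f(1/\overline w)$ for $|w|\ge1$. If $\triangle^*$ denotes
$\overline\triangle$ without its cusps, the {\em developed deltoid} is
$$
\Omega=\bigcup_{k\ge0}\sigma^{-k}(\triangle^*).
$$

To describe $\Omega$, let $\hypTriangle\subset\D$ be the ideal triangle spanned
by $1,\omega,\omega^2$. Its repeated reflections form the Farey tessellation.
The dual tree $\F$, drawn with geodesic edges between the centers of the
triangles and rooted at $0$, is the {\em Farey tree}. An edge has
{\em generation} $k$ if its endpoints are $k-1$ and $k$ steps from the root.
Each edge $e$ crosses one geodesic of the tessellation. We write $P_e$ for the
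open hyperbolic half-plane which this geodesic separates from $0$.

There are $M=M_k=3\cdot2^{k-1}$ edges of generation $k$. List them as
$e_1,\dots,e_M$, in the order in which their half-planes meet the unit circle,
going counter-clockwise from $1$. We assign to them the equal arcs
$$
I_{e_j}=\{\exp(2\pi i\theta):(j-1)/M<\theta<j/M\}.
$$

Lee, Lyubich, Makarov and Mukherjee \cite{llmm} proved that $\sigma$ is a
mating of the ideal triangle group with $w\mapsto\overline w^2$. We need the
following form of this fact:

\begin{theorem}
\label{deltoid-thm}
The set $\Omega$ is a bounded Jordan domain. There are conformal maps
$R:\D\to\Omega$ and $\psi:\D_e\to\sph\setminus\overline\Omega$, with
$\psi(w)=w+O(1/w)$, such that
\begin{equation}
\label{eq:mating}
\diam\bigl(R(P_e)\cup\psi(I_e)\bigr)\to0
\qquad\text{as the generation of $e$ tends to $\infty$.}
\end{equation}
\end{theorem}

A full proof is given in Appendix \ref{sec:appendix}, so the paper relies only
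on classical function theory and the basic properties of true trees. The deeper
results of \cite{llmm}, namely the removability of $\partial\Omega$ and the
uniqueness of the mating, play no role.

\subsection{Strategy of proof}

The proof in \cite{ilrs} uses moduli of curve families to show that edges do
not collapse, that deep subtrees are small and that distant leaves stay apart.
It then recovers the conformal structure of a subsequential limit from harmonic
measure, and proves uniqueness by a removability argument. We avoid these steps
by taking limits of functions instead of sets.

\medskip

{\em Step 1.} We introduce a weak, $L^2$ version of (\ref{eq:mating}). A pair of
functions which satisfies it will be called {\em welded}. The condition is
linear and does not require the functions to be injective or continuous up to
the circle. We show that a welded pair vanishes if its exterior function is
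holomorphic, has finite Dirichlet integral and is zero at infinity. The reason
is that the two functions compute the same signed area, which is non-negative
from the inside and non-positive from the outside.

\medskip

{\em Step 2.} We solve the equation $p_n\circ R_n=F$ on the unit disk. An area
bound shows that any subsequential limit of $(R_n,\varphi_n)$ is welded.

\medskip

{\em Step 3.} The pair $(R,\psi)$ is also welded. Applying Step 1 to the
difference gives $R_n\to R$ and $\varphi_n\to\psi$. Theorem \ref{main-thm} then
follows from Rouch\'e's theorem.

\subsection{Acknowledgements}

According to \cite{ilrs}, the convergence of the trees was conjectured by
Werness, Lee and Rohde, and that of the polynomials was suggested by McMullen.
The description of $F$ by triangles is taken from \cite{ilrs}. Bounding a sum
of squared diameters by an area is a device used there and by Jones and Smirnov
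\cite{jones-smirnov}. Our length-area argument rests on the same logarithmic
divergence as the parabolic estimate of \cite{ilrs}. The sign argument in Step 1
is that of the classical area theorem, and Nag and Sullivan \cite{nag-sullivan}
develop it for the space $H^{1/2}$ and quasisymmetric maps. Inequality
(\ref{eq:trace}) is a simple trace estimate on a tree, of the kind studied in
\cite{bbgs}. The appendix reproves results of \cite{llmm}, and the Euclidean
expansion of $\sigma$ on which it is based is not new either.

\section{Preliminaries}

In this section, we fix notation, construct the modular function and carry out
Step 1. True trees do not appear yet.

\subsection{Dirichlet integrals and the class $\Sigma$}
\label{sec:sigma}

For $g$ holomorphic on $\D$ and $E\subset\D$, we write
$\Dir(g,E)=\int_E|g'|^2\,dx\,dy$ and $\Dir(g)=\Dir(g,\D)$. The unit circle
carries Lebesgue measure of total mass $1$, and $\|\cdot\|$ and
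$\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(\partial\D)$.

Let $\Sigma$ be the class of univalent maps
$\varphi(w)=w+\sum_{m\ge1}b_mw^{-m}$ on $\D_e$. It is compact under locally
uniform convergence, and its members satisfy
\begin{equation}
\label{eq:sigma}
\sum_{m\ge1}m|b_m|^2\le1,\qquad
\sph\setminus\varphi(\D_e)\subset\{|z|\le2\},\qquad
|\varphi(w)|\le2|w|.
\end{equation}
See \cite[Chapter 1]{pommerenke}. The third bound is the second one applied to
$\varphi(rw)/r$, $r>1$. By the first bound, the Laurent series of $\varphi$
defines an element of $L^2$, and locally uniform convergence in $\Sigma$ implies
convergence in $L^2$.

\subsection{The Farey tree and the modular function}
\label{sec:farey}

The components of $\D\setminus\F$ will be called {\em faces}. A face is bounded
by a bi-infinite path in $\F$ and one point of the unit circle. Join this point
to all vertices of the path by geodesics. Doing so in every face tiles $\D$ by
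the reflections of a triangle with angles $\pi/3,\pi/3,0$.

Take one of these triangles with a vertex at $0$. Map it conformally onto the
upper or lower half-plane, sending $0$ to $1$, the other finite vertex to $-1$
and the ideal vertex to $\infty$. By Schwarz reflection, the map extends to a
holomorphic function $F:\D\to\CC$. We have $F^{-1}([-1,1])=\F$. At a vertex $k$
steps from the root, $F$ takes the value $(-1)^k$ with local degree $3$.

The conformal symmetries of the Farey tessellation form a group conjugate to
$\PSL(2,\mathbb Z)$. Those which preserve the parity of the vertices form a
subgroup of index $2$ and leave $F$ invariant. This is the function $F$ of
Theorem \ref{main-thm}.

\paragraph*{Depth.}
We say that a point $x$ on an edge of generation $k$ has {\em depth}
$t\in[k-1,k]$ if $F(x)=\cos\pi t$. Let $\F_n$ be the subtree of points of depth
at most $n$. For a face $H$, let $d_H$ be the least depth of a vertex of $H$.

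The function $\cos\pi z$ maps the half-strips $m<\re z<m+1$ of the upper
half-plane $\mathbb H$ onto half-planes, in the same way as $F$ maps the
successive triangles of $H$. Hence there is a conformal map
$h_H:\mathbb H\to H$ with $F(h_H(z))=\cos\pi(z+d_H)$. It extends continuously
to $\mathbb R$, analytically across $\mathbb R\setminus\mathbb Z$, and we can
choose it so that
\begin{equation}
\label{eq:depth}
h_H(r)\text{ and }h_H(-r)\text{ have depth }d_H+r,\qquad r\ge0.
\end{equation}

\paragraph*{Diamonds.}
The two triangles which share an edge $e\subset\F$ form an open quadrilateral
$\lozenge_e$, which $F$ maps conformally onto
$\Pi=\CC\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr)$. The sets
$$
E_n=\{|F|<2n\}\cap\bigcup_{e\subset\F_{n+1}}\lozenge_e,\qquad n\ge1,
$$
increase, and their union has full measure in $\D$.

\begin{lemma}
\label{edges}
There is an absolute constant $C$ such that for every holomorphic function $g$
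on $\D$ and every $n\ge1$,
$$
\sum_{e\subset\F_n}\diam^2g(e)\le C\,\Dir(g,E_n).
$$
\end{lemma}

\begin{proof}
Let $B_e$ be the hyperbolic $\varepsilon$-neighbourhood of $e$. Fix
$\varepsilon$ so small that $|F|<2$ on $B_e$ and $B_e$ meets only the diamonds
of $e$ and its four neighbours. The mean value inequality for $|g'|^2$ gives
$\diam^2g(e)\le C'\,\Dir(g,B_e)$. Both sides are unchanged by a conformal change
of variable and all pairs $(B_e,e)$ are congruent, so $C'$ does not depend on
$e$. For $e\subset\F_n$, the sets $B_e$ lie in $E_n$ up to measure zero and
overlap at most five times.
\end{proof}

\subsection{Welded pairs}

For all but countably many $\zeta\in\partial\D$, the edges $e$ with
$\zeta\in I_e$ form an infinite branch of $\F$ starting at the root. Let
$x_t(\zeta)$ be the point of depth $t$ on this branch. If $g$ is holomorphic on
$\D$ and $G\in L^2$, we call the pair $(g,G)$ {\em welded} when
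\begin{equation}
\label{eq:welded}
\Dir(g)<\infty\qquad\text{and}\qquad
\|G-g\circ x_t\|=O(2^{-t/2})\quad\text{as }t\to\infty.
\end{equation}
Welded pairs form a vector space. The key to the proof is:

\begin{lemma}[Rigidity lemma]
\label{rigidity}
Suppose that $(g,G)$ is welded and $G(\zeta)=\sum_{m\ge1}c_m\zeta^{-m}$ with
$\sum m|c_m|^2<\infty$. Then $g=0$ and $G=0$.
\end{lemma}

\begin{proof}
For a non-integer $t>0$, set $M=M_{\lceil t\rceil}$ and let $z_1,\dots,z_M$ be
the points of $\F$ of depth $t$, in counter-clockwise order, with
$z_{M+1}=z_1$. The step function $u=g\circ x_t$ takes the values $a_j=g(z_j)$
on $M$ consecutive equal arcs. In terms of the difference operator
$\nabla v(\zeta)=v(\exp(2\pi i/M)\zeta)-v(\zeta)$,
$$
M\langle\nabla u,u\rangle=\sum_j\overline{a_j}\,(a_{j+1}-a_j),\qquad
M\|\nabla u\|^2=\sum_j|a_{j+1}-a_j|^2.
$$
We compute a limit of $M\langle\nabla u,u\rangle$ in two ways.

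\medskip

{\em From the inside.} There are $M$ faces with $d_H<t$, one between each pair
$z_j,z_{j+1}$. By (\ref{eq:depth}), the map $h_H$ takes the semicircle
$|z|=t-d_H$ to an arc in $H$ joining this pair. These $M$ arcs form a piecewise
analytic Jordan curve $\gamma_t$, whose interior increases to $\D$ as
$t\to\infty$.

Let $\ell_H(r)$ be the length of the image of the semicircle $|z|=r$ under
$g\circ h_H$, and put
$$
L(t)=\sum_{H:\,d_H<t}\ell_H(t-d_H)^2.
$$
The Cauchy--Schwarz inequality gives
$\int_0^\infty\ell_H(r)^2\,dr/r\le\pi\,\Dir(g,H)$. Since $t-d_H\le t$ and the
faces are disjoint,
$$
\int_0^\infty L(t)\,\frac{dt}t\le\pi\,\Dir(g)<\infty.
$$
Hence $L(t)\to0$ along some sequence of non-integers $t\to\infty$. All limits
below are taken along this sequence.

On each arc of $\gamma_t$, the integral of $\overline g\,dg$ differs from
$\overline{a_j}(a_{j+1}-a_j)$ by $\int\overline{(g-a_j)}\,dg$, whose absolute
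value is at most the squared length of the image arc. Therefore
$\oint_{\gamma_t}\overline g\,dg$ is within $L(t)$ of
$M\langle\nabla u,u\rangle$. By Green's formula, this contour integral is $2i$
times the Dirichlet integral of $g$ over the interior of $\gamma_t$. As
$M\|\nabla u\|^2\le L(t)$, we obtain
\begin{equation}
\label{eq:inside}
M\langle\nabla u,u\rangle\to2i\,\Dir(g),\qquad M\|\nabla u\|^2\to0.
\end{equation}

{\em From the outside.} By Parseval's formula,
$$
M\langle\nabla G,G\rangle
=\sum_{m\ge1}M\bigl(\exp(-2\pi im/M)-1\bigr)|c_m|^2.
$$
The terms are dominated by $2\pi m|c_m|^2$, and
$\|\nabla G\|^2=-2\re\langle\nabla G,G\rangle$. Thus
\begin{equation}
\label{eq:outside}
M\langle\nabla G,G\rangle\to-2\pi i\sum_{m\ge1}m|c_m|^2,\qquad
M\|\nabla G\|^2\to0.
\end{equation}

{\em Comparison.} We have
$$
\langle\nabla u,u\rangle-\langle\nabla G,G\rangle
=\langle\nabla u,u-G\rangle+\langle u-G,\nabla^*G\rangle,
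$$
where $\nabla^*$ is the backward difference, so $\|\nabla^*G\|=\|\nabla G\|$.
Since $\sqrt M\,\|u-G\|$ is bounded by (\ref{eq:welded}),
$$
M\bigl|\langle\nabla u,u\rangle-\langle\nabla G,G\rangle\bigr|
\le\sqrt M\,\|u-G\|\cdot
\bigl(\sqrt M\,\|\nabla u\|+\sqrt M\,\|\nabla G\|\bigr)\to0.
$$
The first limits in (\ref{eq:inside}) and (\ref{eq:outside}) therefore agree:
$$
\Dir(g)+\pi\sum_{m\ge1}m|c_m|^2=0.
$$
So $G=0$ and $g$ is constant. By (\ref{eq:welded}), the constant is $0$.
\end{proof}

\section{Background on true trees}

In this section, we parametrize the true tree $\T_n$ by the subtree $\F_n$ of
the Farey tree.

\subsection{The exterior map}

The degree of $p_n$ is the number of edges, $N=N_n=3(2^n-1)$. The local degree
of $p_n$ is $1$ at a leaf and $3$ at any other vertex. The map
$p_n:\sph\setminus\T_n\to\sph\setminus[-1,1]$ is proper and has its only pole
at infinity, so it is a power map in uniformizing coordinates. As
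$p_n(\varphi_n(1))=1$,
\begin{equation}
\label{eq:shabat}
p_n(\varphi_n(w))=\tfrac12\bigl(w^N+w^{-N}\bigr),\qquad|w|\ge1.
\end{equation}
Consequently, as $\zeta$ goes once around the circle from $1$, the point
$\varphi_n(\zeta)$ walks counter-clockwise around $\T_n$ from the root, and
each side of each edge takes up an arc of measure $1/(2N)$. Furthermore,
(\ref{eq:shabat}) gives $|w|^N\le2|p_n(\varphi_n(w))|+1$, so by
(\ref{eq:sigma}),
\begin{equation}
\label{eq:growth}
|z|\le2\bigl(2|p_n(z)|+1\bigr)^{1/N},\qquad z\in\CC.
\end{equation}

\subsection{The interior map}

\begin{lemma}
\label{lift}
There are holomorphic functions $R_n:\D\to\CC$ with $p_n\circ R_n=F$ such that:

{\em (i)} $R_n$ maps $\F_n$ homeomorphically onto $\T_n$, preserving the root
and the cyclic order of the edges at each vertex.

{\em (ii)} The sequence $R_n$ is locally bounded, and $\Dir(R_n,E_n)\le48\pi$.
\end{lemma}

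\begin{proof}
At each $z\in\D$, the equation $p_n\circ g=F$ has exactly $N$ holomorphic germs
$g$ as solutions. If $F(z)\ne\pm1$, this is the inverse function theorem.
Otherwise $F-F(z)$ is the cube of a local coordinate. Each leaf in
$p_n^{-1}(F(z))$ then contributes one solution, and each trivalent vertex
contributes three locally injective ones. The germs thus form an unbranched
covering of $\D$, so each of them extends to $\D$. Let $R_n$ be a solution which
sends $0$ to the root.

(i) Both $F$ and $p_n$ map edges homeomorphically onto $[-1,1]$, so $R_n$ maps
edges homeomorphically onto edges. If a vertex has a trivalent image, then $R_n$
is conformal near it and matches the two triples of edges in their cyclic order.
The claim follows by induction on the generation.

(ii) By (\ref{eq:growth}), $|R_n|\le2(2|F|+1)^{1/N}$. This gives local
boundedness. It also gives $|R_n|\le4$ on $E_n$, because $4n+1\le2^N$.

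The domain $\Pi$ is simply connected and contains no critical value of $p_n$.
Hence $p_n^{-1}(\Pi)$ has one component for each edge of $\T_n$, and $R_n$ maps
$\lozenge_e$ conformally onto the component belonging to $R_n(e)$. An edge of
generation $n+1$ has the same image as its parent, since their common vertex is
sent to a leaf. So $R_n$ is at most $3$-to-$1$ on $E_n$, and
$\Dir(R_n,E_n)\le3\cdot16\pi$.
\end{proof}

We transfer the walk around $\T_n$ to the Farey tree by setting
$$
y_n=(R_n|_{\F_n})^{-1}\circ\varphi_n:\ \partial\D\to\F_n.
$$
Since $F(\omega z)=F(z)$, we may replace $R_n(z)$ by $R_n(\omega^jz)$ so that
the walk $y_n$ sets out along the first edge of generation $1$ in the list of
Section \ref{sec:deltoid}.

\section{Structure of a subsequential limit}

In this section, we show that limits of the pairs $(R_n,\varphi_n)$ are welded.
We use two properties of the walk $y_n$, where $e$ is an edge of generation $k$:

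\begin{enumerate}[leftmargin=1.75cm,label={\rm(W\arabic*)}]
\item\label{W1} The set of $\zeta$ for which $y_n(\zeta)$ lies on $e$ or on a
descendant of $e$ has measure at most $2^{-k}$.
\item\label{W2} If $\zeta\in I_e$, then $y_n(\zeta)$ lies on a strict descendant
of $e$ for all large $n$.
\end{enumerate}

Indeed, the $M_k\ge2^k$ edges of generation $k$ have equally many descendants in
$\F_n$, which gives \ref{W1}. For fixed $k$, the walk spends a total time
$N_k/N_n\to0$ in $\F_k$. The rest of the circle consists of $M_k$ equal arcs,
on which the walk tours the strict descendants of $e_1,\dots,e_{M_k}$ in turn.
The endpoints of the $j$-th arc therefore converge to those of $I_{e_j}$, which
gives \ref{W2}.

\begin{lemma}
\label{limit-lemma}
Let $g_n$ be holomorphic on $\D$ with $\Dir(g_n,E_n)\le A$. Suppose that along
a subsequence, $g_n\to g$ locally uniformly and $g_n\circ y_n\to G$ in $L^2$.
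Then $(g,G)$ is welded.
\end{lemma}

\begin{proof}
Fatou's lemma gives $\Dir(g)\le A$. Fix $t>0$. Let $y_{n,t}(\zeta)$ be the point
of depth $t$ on the path from the root to $y_n(\zeta)$, or $y_n(\zeta)$ itself
if its depth is less than $t$.

The path from $y_{n,t}(\zeta)$ to $y_n(\zeta)$ uses only edges of generations
$k\ge t$, and at most one from each. By \ref{W1}, a given edge of generation $k$
is used for a set of $\zeta$ of measure at most $2^{-k}$. The triangle
inequality in $L^2$ and Lemma \ref{edges} yield
\begin{equation}
\label{eq:trace}
\|g_n\circ y_n-g_n\circ y_{n,t}\|
\le\sum_{t\le k\le n}
\Bigl(2^{-k}\sum_{e\text{ of generation }k}\diam^2g_n(e)\Bigr)^{1/2}
\le4\sqrt{CA}\;2^{-t/2}.
\end{equation}
By \ref{W2}, for almost every $\zeta$ we have $y_{n,t}(\zeta)=x_t(\zeta)$ once
$n$ is large. All these points lie in the compact set $\F_{\lceil t\rceil}$, so
$g_n\circ y_{n,t}\to g\circ x_t$ in $L^2$ by bounded convergence. Letting
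$n\to\infty$ in (\ref{eq:trace}) gives (\ref{eq:welded}).
\end{proof}

\begin{corollary}
\label{both-welded}
Every locally uniform subsequential limit of $(R_n,\varphi_n)$ is welded. So is
the pair $(R,\psi)$ of Theorem \ref{deltoid-thm}.
\end{corollary}

\begin{proof}
For the first claim, take $g_n=R_n$. Then $g_n\circ y_n=\varphi_n$, so the
hypotheses of Lemma \ref{limit-lemma} hold by Lemma \ref{lift} and Section
\ref{sec:sigma}.

For the second, take $g_n=R$, which is bounded and univalent. The strict
descendants of $e$ lie in $P_e$. So \ref{W2} and (\ref{eq:mating}) show that
$R\circ y_n\to\psi$ almost everywhere, and hence in $L^2$.
\end{proof}

\section{Convergence}

In this section, we identify the limit and deduce Theorem \ref{main-thm}.

\subsection{Uniqueness of the limit}

By Lemma \ref{lift} and the compactness of $\Sigma$, every subsequence of
$(R_n,\varphi_n)$ has a further subsequence which converges to some
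$(\tilde R,\tilde\varphi)$ with $\tilde\varphi\in\Sigma$. The difference
$(\tilde R-R,\ \tilde\varphi-\psi)$ is welded by Corollary \ref{both-welded}.
The leading terms of $\tilde\varphi$ and $\psi$ cancel, so by (\ref{eq:sigma}),
$$
\tilde\varphi-\psi=\sum_{m\ge1}c_mw^{-m},\qquad\sum_{m\ge1}m|c_m|^2\le4.
$$
Lemma \ref{rigidity} gives $\tilde R=R$ and $\tilde\varphi=\psi$. Hence, along
the full sequence,
\begin{equation}
\label{eq:convergence}
R_n\to R\ \text{ on }\D,\qquad\varphi_n\to\psi\ \text{ on }\D_e,
\qquad\text{locally uniformly.}
\end{equation}

\begin{remark}
One can just as well subtract two subsequential limits from each other. The
convergence of $R_n$ and $\varphi_n$ thus requires no knowledge of the deltoid.
\end{remark}

\subsection{Convergence of the Shabat polynomials}

Let $K\subset\Omega$ be compact and choose $r<1$ with $K\subset R(r\D)$. By
(\ref{eq:convergence}) and Rouch\'e's theorem, for large $n$ every $z\in K$ can
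be written as $z=R_n(\xi_n)$ with $|\xi_n|<r$. Since
$|R(\xi_n)-z|\le\sup_{r\D}|R-R_n|$, we have $\xi_n\to R^{-1}(z)$ uniformly in
$z$. Therefore
$$
p_n(z)=F(\xi_n)\to F(R^{-1}(z))\qquad\text{uniformly on }K.
$$

\subsection{Convergence of the trees}

Set $\T_\infty=R(\F)$, an infinite trivalent tree which is closed in $\Omega$,
and let $X=\T_\infty\cup\partial\Omega$. By (\ref{eq:mating}), $X$ is the
closure of $\T_\infty$. Fix $\varepsilon>0$.

Choose $k$ so that $R(\F_k)$ is $\varepsilon/2$-dense in $X$. We have
$R_n(\F_k)\subset\T_n$ for $n\ge k$, and $R_n\to R$ uniformly on $\F_k$. So for
large $n$, the set $X$ lies within $\varepsilon$ of $\T_n$.

Conversely, the set $K=\{z:|z|\le2,\ \dist(z,X)\ge\varepsilon\}$ is the union
of the compact sets $K\cap\Omega$ and $K\setminus\overline\Omega$. On the first,
$F\circ R^{-1}$ omits $[-1,1]$, and hence so does $p_n$ for large $n$. The
second lies in $\psi(\D_e)$, and hence in $\varphi_n(\D_e)$ for large $n$, by
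Rouch\'e's theorem. Thus $\T_n$ eventually misses $K$. As
$\T_n\subset\{|z|\le2\}$, it lies within $\varepsilon$ of $X$. This proves
Theorem \ref{main-thm}. \qed

\appendix

\section{The developed deltoid is a Jordan domain}
\label{sec:appendix}

In this appendix, we prove Theorem \ref{deltoid-thm}. Indices are taken modulo
$3$, and $X^\circ$ denotes the interior of $X$. Let $S_j$ be the closed sector
$2\pi j/3\le\arg z\le2\pi(j+1)/3$. The rays
$L_j=\omega^j[\frac34,\infty)=f(\omega^j[1,\infty))$ divide the exterior of the
deltoid into three closed pieces
$$
W_j=S_j\setminus\triangle=f\bigl(S_j\cap\{|w|\ge1\}\bigr).
$$
We also write $B=\{|z|\le4\}$ and $K_j=S_j\cap B$.

\subsection{Inverse branches of the Schwarz reflection}

\begin{lemma}
\label{branches}
{\em (i)} The map $\sigma|_{W_j}$ has a continuous inverse
$\beta_j:\CC\setminus W_j^\circ\to W_j$. It maps $\CC\setminus W_j$
anti-conformally onto $W_j^\circ$ and fixes $\partial\triangle\cap S_j$
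pointwise. The maps $\beta_{j-1}$ and $\beta_j$ agree on $L_j$ and take it to
itself.

{\em (ii)} We have $\beta_j(B\setminus W_j^\circ)\subset K_j$. For $i\ne j$, the
map $\beta_j:K_i\to K_j$ strictly decreases Euclidean distances.
\end{lemma}

\begin{proof}
(i) The function $f$ maps each of $(0,1]$ and $[1,\infty)$ bijectively onto
$L_0$, and $(-\infty,0)$ onto $\mathbb R$. As $f$ has degree $3$ and $f'(1)=0$,
it follows that $f^{-1}(L_0)\subset\mathbb R$. Using $f(\omega w)=\omega f(w)$,
we see that $f$ maps $S_j^\circ$ properly to the domain
$\CC\setminus(L_j\cup L_{j+1})$. The degrees of these three proper maps add up
to $3$, so each map is a conformal bijection. Hence $f$ is a homeomorphism of
$S_j\cap\{0<|w|\le1\}$ onto $\CC\setminus W_j^\circ$. The formula
$$
\beta_j(f(w))=f(1/\overline w),\qquad w\in S_j,\quad0<|w|\le1,
$$
defines a map with the stated properties.

(ii) If $|w|\le1$ and $|f(w)|\le4$, then $|w|^{-2}\le18$, so
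$|f(1/\overline w)|\le\sqrt{18}/2+1/4<4$. Next, the identity
$\frac d{dw}f(1/w)=wf'(w)$ shows that
$$
|\overline\partial\beta_j|=|w|\qquad\text{at the point }f(w).
$$
This is less than $1$ on all of $K_i$ except for one cusp. Since $K_i$ is
convex, it remains to integrate along segments.
\end{proof}

\subsection{The two conformal maps}

\paragraph*{The interior.}
Let $\rho_j$ be the reflection in the side of $\hypTriangle$ lying in $S_j$, and
$P_j$ the open half-plane beyond this side. Let $R$ be the conformal map of
$\hypTriangle$ onto $\triangle$ with $\omega^j\mapsto\frac34\omega^j$. It extends
homeomorphically to the sides. We continue it to $\D$, one generation of
triangles at a time, by the rule
\begin{equation}
\label{eq:R}
R\circ\rho_j=\beta_j\circ R\qquad\text{on }\D\setminus P_j.
\end{equation}
By Lemma \ref{branches} and induction, after $k$ steps $R$ is a continuous
bijection onto $\bigcup_{i\le k}\sigma^{-i}(\triangle^*)$ which sends the part
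of its domain in $P_j$ into $W_j^\circ\cap B$. It is holomorphic inside each
triangle, and so across the sides by Morera's theorem. Thus $R$ maps $\D$
conformally onto $\Omega$, and $\Omega\subset B$.

\paragraph*{The exterior.}
The function $s=\overline\sigma$ satisfies $s(f(w))=f(1/w)$. Near infinity,
$s(z)/z^2$ is therefore a power series in $z^{-3}$ with real coefficients and
constant term $1$. By B\"ottcher's theorem \cite[Section 9]{milnor}, the limit
$$
\lim_{k\to\infty}z\,\bigl(s^{\circ k}(z)/z^{2^k}\bigr)^{2^{-k}}
$$
exists near infinity and conjugates $s$ to $w\mapsto w^2$. Its inverse
$\psi(w)=w+O(w^{-2})$ commutes with complex conjugation and with multiplication
by $\omega$. Hence on some region $\{|w|>r\}$, the map $\psi$ is univalent,
sends the ray through $\omega^j$ into $L_j$, sends $S_j^\circ$ into $W_j^\circ$,
and satisfies $\sigma(\psi(w))=\psi(\overline w^2)$. If
$\tau_j:S_{j+1}\cup S_{j+2}\to S_j$ is the inverse of
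$w\mapsto\overline w^2$, the last equation reads
\begin{equation}
\label{eq:psi}
\psi\circ\tau_j=\beta_j\circ\psi.
\end{equation}
Use (\ref{eq:psi}) to extend $\psi$ to $\{|w|>\sqrt r\}$. By Lemma
\ref{branches}(i), the three formulas agree on the rays and the extension
retains the properties just listed. Repeating this, we obtain $\psi\in\Sigma$.
Points of $U=\psi(\D_e)$ tend to infinity under $\sigma$, so
$U\cap\Omega=\emptyset$.

\subsection{Shrinking of diameters}

The reflection $\rho_j$ takes the $2^k$ edges of generation $k$ in
$S_{j+1}\cup S_{j+2}$ to the $2^k$ edges of generation $k+1$ in $S_j$, reversing
their order. The map $\tau_j$ does the same to the corresponding arcs. So for
$e\subset S_{j+1}\cup S_{j+2}$,
$$
P_{\rho_j(e)}=\rho_j(P_e),\qquad I_{\rho_j(e)}=\tau_j(I_e).
$$
Define compact sets $K_e$ by the parallel rule $K_{\rho_j(e)}=\beta_j(K_e)$,
starting with $K_e=K_j$ for the edge of generation $1$ in $S_j$. For $e$ of
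generation $k$, put
$$
Q_e=\bigl\{w:\ w/|w|\in\overline{I_e},\ \ 0<\log_2|w|\le2^{1-k}\bigr\}.
$$
Then
\begin{equation}
\label{eq:pieces}
R(P_e)\cup\psi(Q_e)\subset K_e.
\end{equation}
For $k=1$, this follows from the construction and the bound $|\psi(w)|\le2|w|$.
The general case follows by induction from (\ref{eq:R}) and (\ref{eq:psi}).

Given $\varepsilon>0$, Lemma \ref{branches}(ii) and compactness provide
$\lambda<1$ such that each of the six maps $\beta_j:K_i\to K_j$ multiplies every
distance of size at least $\varepsilon$ by at most $\lambda$. Since no distance
increases, $\diam K_e\le\max(\varepsilon,8\lambda^{k-1})$. Therefore
\begin{equation}
\label{eq:shrink}
\diam K_e\to0\qquad\text{as the generation of $e$ tends to $\infty$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{deltoid-thm}]
For each $k$, the points of $\D_e$ near a given $\zeta\in\partial\D$ are covered
by one box $Q_e$ of generation $k$, or by two intersecting ones. By
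(\ref{eq:pieces}) and (\ref{eq:shrink}), $\psi$ extends continuously to the
circle, $\psi(I_e)\subset K_e$, and (\ref{eq:mating}) holds.

Let $\Lambda=\psi(\partial\D)=\partial U$. By (\ref{eq:mating}),
$\Lambda\subset\overline\Omega$. As $\Omega$ is open and disjoint from $U$, this
gives $\Lambda\subset\partial\Omega$. Conversely, call the images of the Farey
triangles under $R$ tiles. A point of $\partial\Omega$ is either a limit of
points from infinitely many tiles, or a cusp of a tile. The second case is
included in the first, because adjacent tiles share the endpoints of their
common side, so that each cusp belongs to an infinite fan of tiles. By
(\ref{eq:mating}), the point lies in $\Lambda$. Hence
$\partial\Omega=\Lambda=\partial U$.

Suppose that $\psi(\zeta)=\psi(\zeta')=z$ for distinct
$\zeta,\zeta'\in\partial\D$. The images of the radial rays from $\zeta$ and
$\zeta'$ to infinity form a Jordan curve $J\subset U\cup\{z\}$, which separates
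the images of the two sectors of $\D_e$ between these rays. The connected set
$\Omega$ lies on one side of $J$. Let $I$ be the arc of the circle bounding the
sector that is mapped to the other side. Then
$\psi(I)\subset J\cap\overline\Omega=\{z\}$, and the reflection principle forces
$\psi$ to be constant, which is absurd.

So $\Lambda$ is a Jordan curve. The disjoint domains $\Omega$ and $U$ both have
boundary $\Lambda$, and are therefore its two complementary components.
\end{proof}

\end{document}
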